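# A short proof that conjugacy in F/N′ is the power problem in F/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gul, Sohrabi and Ushakov proved that, for a recursively enumerable normal subgroup $N$ of a free group $F$, the conjugacy problem in $F/N'$ is decidable exactly when the power problem in $F/N$ is. They used this to determine the reductions among the word, power and conjugacy problems of the groups $F/N^{(d)}$. We give a short proof from Schreier's basis theorem, without the Magnus embedding or the Auslander–Lyndon theorem. The proof applies to every normal subgroup $N$, and all its reductions run in polynomial time.

## 1. Introduction

Let $F$ be a free group of finite rank and $N$ a normal subgroup. Write $N'=[N,N]$ and $G_d=F/N^{(d)}$, where $N^{(d)}$ is the $d$-th derived subgroup. WP and CP denote the word and conjugacy problems. The power problem PP asks, given $u$ and $v$, whether $v\in\langle u\rangle$. We write $\le$ and $\equiv$ for polynomial-time Turing reducibility and equivalence.

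**Theorem A.** *For every normal subgroup $N$ of $F$,*
$$\mathrm{PP}(F/N)\equiv\mathrm{CP}(F/N')\qquad\text{and}\qquad \mathrm{WP}(F/N)\equiv\mathrm{WP}(F/N')\equiv\mathrm{PP}(F/N').$$

Applying this to each $N^{(d)}$ shows that the problems
$$\mathrm{WP}(G_d)\ \ (d\ge0),\qquad \mathrm{PP}(G_d)\ \ (d\ge1),\qquad \mathrm{CP}(G_d)\ \ (d\ge2)$$
are all equivalent. Since WP is a special case of both PP and CP, they all reduce to $\mathrm{PP}(G_0)\equiv\mathrm{CP}(G_1)$ and to $\mathrm{CP}(G_0)$. This is the whole reducibility diagram of Gul, Sohrabi and Ushakov [GSU].

### Previous results

Matthews [Ma] solved the conjugacy problem in wreath products. Remeslennikov and Sokolov [RS] showed, for torsion-free $F/N$, that elements of $F/N'$ are conjugate whenever their images under the Magnus embedding are. Gupta [Gu] removed the torsion hypothesis. Thus $\mathrm{CP}(F/N')$ is decidable if $\mathrm{CP}(F/N)$ and $\mathrm{PP}(F/N)$ both are. For recursively enumerable $N$, Anokhin [An] showed that $\mathrm{WP}(F/N)$ is decidable exactly when $\mathrm{WP}(F/N')$ is.

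The strongest previous result is that of [GSU]: Theorem A holds for recursively enumerable $N$, with $\equiv$ meaning "decidable together". Theirs is the only proof I know.

* To solve $\mathrm{CP}(F/N')$, it develops the Magnus embedding, two exact sequences, and a lifting lemma with separate cases for elements of finite and infinite order. From these it derives the Remeslennikov–Sokolov–Gupta theorem, and then it adapts Matthews' algorithm.
* For the converse, it quotes the theorem of Auslander and Lyndon [AL] that $K/H$ acts faithfully on $H/H'$ when $K$ is free and nonabelian and $1\ne H\unlhd K$. It then runs two unbounded searches in parallel. This requires an enumeration of $N$ and gives no time bound.

### What is new

Lemma 1, a few lines long, replaces the embedding, the exact sequences, the lifting lemma and the Remeslennikov–Sokolov–Gupta theorem. Torsion needs no separate treatment.

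The converse follows from the parallelogram law (Lemma 3) and from tracing the two words $[a,b]$ and $a^ib^j$ in a graph (Lemma 4). It uses a *fixed number of conjugacy queries of linear length*. This removes both the searches and the enumerability hypothesis.

Theorem A is proved in Sections 2–4. Section 5 adds the two complements given in [GSU]: time bounds independent of $d$, and a separating example. The subset-sum results of that paper are a separate topic and are not treated here.

### Borrowed ideas

Flows are a classical tool; see [MRUV]. Their use on the Schreier graph of $\langle u\rangle N$ comes from [Us] and [GSU]. So do Lemma 1(ii), the bound (3), the algorithm justified by Proposition 2, and the idea of comparing $u$ with $u$ times a commutator. Finding a conjugator by matching supports goes back to [Ma]. The observation in Lemma 1(i) is familiar from metabelian groups; compare Noskov's reduction [No], as presented in [MU, §7]. For wreath products, an efficient reduction of cyclic subgroup membership to conjugacy appears in [MVW].

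## 2. Flows

We use $[a,b]=aba^{-1}b^{-1}$.

Let $H$ be a subgroup of a free group with basis $X$, possibly infinite. The *Schreier graph* of $H$ has the right cosets $P=Hg$ as vertices, and an edge $(P,x)$ from $P$ to $Px$ for each $x\in X$.

**Schreier's theorem** (see [LS]). *Choose a spanning tree, and let $t_P$ be the label of the tree path from $H$ to $P$. The elements $t_P\,x\,t_{Px}^{-1}$, one for each edge $(P,x)$ outside the tree, form a free basis of $H$. The label of a closed path at $H$ is the product of the basis elements, or their inverses, belonging to the non-tree edges it crosses.*

A word $w$ read from a vertex $P$ traces a path. Its *flow* $f_P(w)$ is the formal sum of the edges crossed, with a minus sign for each backward crossing. Free reduction does not change the flow, and $f_P(w_1w_2)=f_P(w_1)+f_{Pw_1}(w_2)$. We need two standard facts:
$$f_H(cwc^{-1})=f_{Hc}(w)\quad\text{whenever } cwc^{-1}\in H,\tag{1}$$
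$$f_H(w_1)=f_H(w_2)\iff H'w_1=H'w_2.\tag{2}$$

In (1), the path of $c$ is retraced and cancels. For (2), note that $f_H$ restricts to a homomorphism on $H$. The Schreier basis elements have linearly independent flows, since each crosses its own non-tree edge and no other. So the kernel is $H'$. A flow from $H$ determines the endpoint of its path. Hence either side of (2) implies $w_1=hw_2$ with $h\in H$, and then $f_H(w_1)-f_H(w_2)=f_H(h)$. This proves (2).

Two prefixes $p,q$ of $w$ lead from $H$ to the same vertex exactly when $pq^{-1}\in H$. So **$O(|w|^2)$ tests of membership in $H$ compute $f_H(w)$, and hence decide whether $w\in H'$.**

## 3. From F/N to F/N′

For $u\in F$ put $H_u=\langle u\rangle N$. Then $\mathrm{PP}(F/N)$ asks whether $v\in H_u$. Write $u\sim v$ if $u$ and $v$ are conjugate in $F/N'$.

**Lemma 1.** *Let $H=H_u$.*

*(i) Modulo $N'$, the coset $H'u$ consists exactly of the conjugates $nun^{-1}$ with $n\in N$.*

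*(ii) If $f_H(u)=0$, then $u\in N'$.*

*Proof.* (i) Work modulo $N'$, so that $N$ is abelian. Then $n\mapsto[n,u]$ is an endomorphism of $N$ that commutes with conjugation by $u$. Its image $D$ is therefore a normal subgroup of $H$. It consists of commutators and $H/D$ is abelian, so $D=H'$. Finally, $[n,u]u=nun^{-1}$.

(ii) By (2), $u\in H'$. Also $H'\subseteq N$, because $H/N$ is cyclic. So $H=N$, and $u\in N'$. ∎

**Proposition 2.** *Let $u,v$ be words and $H=H_u$. Choose a prefix $p$ of $u$ such that $Hp$ is an endpoint of an edge with nonzero coefficient in $f_H(u)$. If $f_H(u)=0$, let $p$ be empty. Then $u\sim v$ if and only if $cvc^{-1}\in H'u$ for one of the words $c=pq^{-1}$, where $q$ is a prefix of $v$.*

*Proof.* The condition is sufficient by Lemma 1(i).

Suppose $u\sim v$. If $f_H(u)=0$, then $u,v\in N'$ by Lemma 1(ii), and every $c$ works. Otherwise choose any $c\in F$ with $cvc^{-1}\in H'u$. Every element of $Hc$ also has this property, since $H/H'$ is abelian. By (1) and (2), $f_{Hc}(v)=f_H(u)$. So the path of $v$ from $Hc$ crosses the chosen edge and visits $Hp$. Thus $Hcq=Hp$ for some prefix $q$ of $v$, that is, $pq^{-1}\in Hc$. ∎

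Conjugacy is therefore decided by computing at most $|v|+2$ flows in the graph of $H_u$: those of $u$ and of the words $cvc^{-1}u^{-1}$. Hence
$$\mathrm{CP}(F/N')\le\mathrm{PP}(F/N).$$

The same flow bounds exponents:
$$v\in\langle u\rangle N'\iff v\in u^kN'\ \text{ for some }k\text{ with }|k|\le|v|.\tag{3}$$
This is clear if $u\in N'$. Otherwise $f_H(u)\neq0$, and $v\in u^kN'$ gives $f_H(v)=k\,f_H(u)$. No coefficient of $f_H(v)$ exceeds $|v|$ in absolute value, so $|k|\le|v|$.

By (3), and by the last sentence of Section 2 with $H=N$,
$$\mathrm{PP}(F/N')\le\mathrm{WP}(F/N')\le\mathrm{WP}(F/N).$$

## 4. From F/N′ back to F/N

We show that conjugacy detects membership in $H_u'$, and that membership in $H_u'$ detects membership in $H_u$.

**Lemma 3.** *Let $u\in F$ and $z\in N$. Then $z\in H_u'$ if and only if $zu\sim u\sim z^{-1}u$.*

*Proof.* "Only if" is Lemma 1(i).

For the converse, let $E(w)=\|f_{H_w}(w)\|^2$, the sum of the squares of the coefficients. Multiplying $w$ by an element of $N'$ changes neither $H_w$ nor this flow. Conjugating $w$ only moves the base point. Precisely, $P\mapsto cP$ is a label-preserving isomorphism from the graph of $H_w$ to that of $H_{cwc^{-1}}$, and by (1) it carries the flow of $w$ to that of $cwc^{-1}$. So $E$ is constant on $\sim$-classes.

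The elements $u$, $zu$ and $z^{-1}u$ all define the same subgroup $H=H_u$, and $f_H(z^{\pm1}u)=f_H(u)\pm f_H(z)$. By the parallelogram law,
$$E(zu)+E(z^{-1}u)=2E(u)+2\|f_H(z)\|^2 .$$
If the three elements are conjugate, this forces $f_H(z)=0$, so $z\in H'$. ∎

**Lemma 4.** *If $N$ is nonabelian, there is a finite set $B\subset N$ such that, for all $u,v\in F$ with $[u,v]\in N$,*
$$v\in H_u\iff [v,r]\in H_u'\ \text{ for all } r\in B.$$

*Proof.* Fix $\ell$ such that $N$ contains two non-commuting elements of length at most $\ell$. For each of the finitely many pairs $a,b\in F$ of length at most $\ell$, put into $B$:

* the commutator $[a,b]$, if it lies in $N$;
* one element of $N$ of the form $a^ib^j$ with $(i,j)\ne(0,0)$, if there is one.

The implication "$\Rightarrow$" is clear. Suppose that $v\notin H=H_u$, and let $K=\langle H,v\rangle$. Then $K/N$ is abelian, so $H\unlhd K$.

Take the Schreier basis of $K$ given by a spanning tree of shortest paths from the base vertex. If a non-tree edge lies on a closed path of length at most $\ell$ at that vertex, its basis element has length at most $\ell$. So our two non-commuting elements lie in the subgroup generated by the basis elements of length at most $\ell$. There are therefore at least two such basis elements, say $a$ and $b$.

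Now take flows in the Schreier graph of $H$ *as a subgroup of the free group $K$ with this basis*. For $r\in N$, (1) gives
$$f_H([v,r])=f_{Hv}(r)-f_H(r).$$
Since $Hv\ne H$, it suffices by (2) to find $r\in B$ whose flow $f_P(r)$ determines the starting vertex $P$.

*Case 1: $a,b\in H$.* Since $H/N$ is cyclic, $B$ contains some $r=a^ib^j$ with $(i,j)\ne(0,0)$. All $a$-edges and $b$-edges are loops. So $f_P(r)=i\,(P,a)+j\,(P,b)$, which determines $P$.

*Case 2: one of them, say $a$, is not in $H$.* Since $K/N$ is abelian, $r=[a,b]$ lies in $B$. The part of $f_P(r)$ on the $b$-edges is $(Pa,b)-(P,b)$. As $Pa\ne P$, this determines $P$. ∎

**End of the proof of Theorem A.** If $N$ is abelian, then $N=1$ or $F$ is cyclic. All the groups concerned are then free or finite cyclic, and all the problems are solvable in polynomial time.

Otherwise take $B$ from Lemma 4. The case $u=1$ says that
$$v\in N\iff [v,r]\in N'\ \text{ for all }r\in B.\tag{4}$$
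Hence $\mathrm{WP}(F/N)\le\mathrm{WP}(F/N')\le\mathrm{PP}(F/N')$.

For general $u$, membership $v\in H_u$ implies $[u,v]\in N$, which (4) can test. So Lemmas 3 and 4 give
$$v\in H_u\iff [[u,v],r]\sim1\ \text{ and }\ [v,r]\,u\sim u\sim[r,v]\,u\quad\text{for all }r\in B.\tag{5}$$
Hence $\mathrm{PP}(F/N)\le\mathrm{CP}(F/N')$, using $3|B|$ queries of linear length. Together with Section 3, this proves the theorem. ∎

*Remark.* The finite set $B$ depends only on $N$ and is built into the algorithm. Statements (4) and (5) remain true with $N$ in place of $B$. So, given an enumeration of $N$, one can also proceed without knowing $B$, as in [GSU]: search simultaneously for a witness of membership and for an $r$ that violates the test.

## 5. Complements

### Time bounds independent of d

We use a random access machine. Let $L$ be the input length, and let $\tilde O$ hide powers of $\log L$.

**Theorem B.** *Suppose $\mathrm{WP}(F/N)$ is solvable in time $T(n)$, where $T$ is nondecreasing and $T(n)\ge n$. The following bounds hold, with $C$ and all implied constants independent of $d$.*

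| Problem | Time |
|---|---|
| $\mathrm{WP}(G_d)$, $d\ge0$ | $\tilde O(L^2\,T(CL))$ |
| $\mathrm{PP}(G_d)$, $d\ge1$ | $\tilde O(L^3\,T(CL^2))$ |
| $\mathrm{CP}(G_d)$, $d\ge2$ | $\tilde O(L^4\,T(CL^2))$ |

*If $T$ also bounds the time for $\mathrm{PP}(F/N)$, then $\mathrm{CP}(G_1)$ is solvable in time $\tilde O(L^3\,T(CL))$.*

In particular, if $\mathrm{WP}(F/N)\in\mathbf P$, one polynomial bounds all three problems for all $d\ge2$. This is the polynomial-time theorem of [GSU].

The exponents for WP and CP are at least as good as those in the arXiv version of [GSU]. For PP, that version prints $\tilde O(L\,T(L^2))$, a bound I do not claim. Its proof counts the $O(L)$ calls to $\mathrm{WP}(F/N')$ given by (3), but not the cost of reducing them to $\mathrm{WP}(F/N)$. The table includes that cost.

*Proof.* We use the refinement method of [MRUV, Us]. Let $S$ be a prefix-closed set of $n$ words, stored as a tree.

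*Claim. From the partition of $S$ modulo $N$, its partition modulo $N^{(d)}$ can be found in time $\tilde O(n^2)$.*

The partition modulo $M=N^{(j)}$ tells us which tree edges coincide in the graph of $M$. Write down the $n$ flows $f_M(s)$, each with fewer than $n$ coordinates, and sort them. By (2) this gives the partition modulo $M'$, in time $\tilde O(n^2)$.

It remains to bound the number of rounds. A nonempty reduced word in $M'$ traces a closed path without backtracking in the graph of $M$. This path contains an embedded cycle, whose label is a nontrivial element of $M$. The flow is zero, so every edge of that cycle is crossed at least twice. By induction, nontrivial elements of $N^{(j)}$ have length at least $2^j$. Once $2^j\ge2n$, congruence on $S$ is just equality in $F$. So $O(\log n)$ rounds suffice, which proves the claim.

For WP, let $S$ be the set of prefixes of the input. Its partition modulo $N$ costs $O(L^2)$ queries of length $O(L)$.

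Next let $d\ge1$, and let $u,w$ have length $O(L)$. We partition the prefixes of $w$ into right cosets of $\langle u\rangle N^{(d)}$. By (3), applied to $N^{(d-1)}$, prefixes $p,q$ lie in the same coset exactly when $q=u^kp$ in $G_d$ for some $|k|\le2|w|$. So apply the claim to the set $S$ of prefixes of the words $u^kw$ with $|k|\le2|w|$.

This set has $O(L^2)$ members. Each has the form $u^ks$, with $|k|\le 2|w|$ and $s$ a prefix of $u$, $u^{-1}$ or $w$. Whether $u^ks=u^mt$ in $F/N$ depends only on $(k-m,s,t)$. Hence $O(L^3)$ queries of length $O(L^2)$ give the initial partition, and the total time is $\tilde O(L^3\,T(CL^2))$.

One such partition, with $w=v$, solves $\mathrm{PP}(G_d)$. Such a partition also gives the flow of $w$ in the graph of $\langle u\rangle N^{(d)}$. By Proposition 2, $O(L)$ of these flows solve $\mathrm{CP}(G_{d+1})$. For $\mathrm{CP}(G_1)$, each of the $O(L)$ flows instead costs $O(L^2)$ queries to $\mathrm{PP}(F/N)$, of length $O(L)$. ∎

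### A separating example

**Corollary** [GSU]. *There is a recursive $N$ for which $\mathrm{CP}(F/N)$ is undecidable and $\mathrm{CP}(F/N')$ is decidable.*

*Proof.* We use the same example as [GSU]. Miller [Mi] constructed a semidirect product $F/N=A\rtimes Q$ of finitely generated free groups with undecidable conjugacy problem. Normal forms in this group are computable, so $N$ is recursive.

Its power problem is also decidable. If $u$ has nontrivial image in $Q$, then at most one $k$ satisfies $v=u^k$ in $Q$, and we can find it and test it in $A\rtimes Q$. If $u\in A$, we check that $v\in A$ and solve the problem in the free group $A$. Now apply Theorem A. ∎

The opposite situation, with $\mathrm{CP}(F/N)$ decidable and $\mathrm{CP}(F/N')$ undecidable, was shown to occur by Anokhin [An].
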